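# A short proof of the cap bound for Fourier transforms of convex analytic hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenblatt proved that the Fourier transform of a smooth measure on a convex real analytic graph is bounded by the area of a cap, uniformly in the direction and with no finite type assumption. We give a short proof. It replaces resolution of singularities by the Noetherian property of convergent power series, and replaces the decomposition of the oscillatory integral by a single divergence identity. The same two tools prove Greenblatt's companion theorem for $C^2$ surfaces. They also reduce the number of derivatives required of the amplitude from $n+1$ to $\lfloor n/2\rfloor+1$, which is optimal.

## 1. Introduction

Let $K\subset\mathbb R^n$, $n\ge1$, be a closed ball centred at the origin, and let $f$ be a convex function on an open convex neighbourhood $U$ of $K$. Put $\Gamma(x)=(x,f(x))$ and
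$$
\hat\mu(\xi)=\int_K e^{-i\xi\cdot\Gamma(x)}\phi(x)\,dx .
$$
For a unit vector $v\in\mathbb R^{n+1}$ with $v_{n+1}\ge0$ and a real number $t\ne0$, write
$$
h(x)=v\cdot\Gamma(x)-\min_K\,v\cdot\Gamma,\qquad
V(\sigma)=\big|\{x\in K: h(x)\le\sigma\}\big|,\qquad \varepsilon=|t|^{-1}.
$$
The function $h$ is convex, and it is nonnegative on $K$. The number $V(\sigma)$ is the volume of the projection of the cap of height $\sigma$ in direction $v$. It is at most the surface area of that cap, and is comparable to it.

The main theorem of [G2] is the following.

**Theorem 1** (Greenblatt [G2, Theorem 1.1]). *Let $f$ be real analytic, and let $\phi\in C^{n+1}(\mathbb R^n)$ be supported in $K$. Then for all $v$ and $t$ as above,*
$$
|\hat\mu(tv)|\le C\,\|\phi\|_{C^{n+1}}\,V(\varepsilon),
$$
*where $C$ depends only on $f$ and $K$.*

### Previous work

Bruna, Nagel and Wainger [BNW] proved the cap bound for smooth convex hypersurfaces of finite line type. Gressman [Gr, Corollary 1] extended it to convex phases that have an interior critical point and satisfy a "radial tameness" hypothesis. His proof uses a covering lemma and a partition of unity, and he verified the hypothesis for polynomials and for phases of finite type.

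Theorem 1 allows the surface to contain line segments, and allows the minimum of $h$ to lie on $\partial K$. The only earlier proof I know is Greenblatt's. It has three ingredients:

1. A uniform comparability theorem for derivatives of an analytic function on parallel lines [G1, Theorem 2.1]. This is proved in [G1] by resolution of singularities, and also follows from a lemma of Miller [M].
2. The lemma of Phong and Stein [PS] on functions of polynomial type.
3. A splitting of the integral by a smooth cutoff in polar coordinates. This is followed by repeated integration by parts, with five types of terms, and a dyadic summation.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. Ingredients 1 and 2 are replaced by one short lemma, proved in full. Ingredient 3 is replaced by the identity
$$
\operatorname{div}\big((x-y)e^{-ith}\big)=\big(n-it\,(x-y)\cdot\nabla h\big)\,e^{-ith}. \tag{1}
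$$
The factor on the right never vanishes. We can therefore integrate by parts over all of $K$ at once, through the critical set, with no cutoff, polar coordinates or case distinction.

Apart from calculus and the Arzelà–Ascoli theorem, we quote only one result. It is the textbook consequence of Weierstrass division that *the ring of germs of holomorphic functions at a point of $\mathbb C^m$ is Noetherian* [H, Section 6.3].

Sections 4 and 5 are not needed for Theorem 1. Section 4 proves Greenblatt's second theorem with the same tools. Section 5 determines how many derivatives of $\phi$ are needed, a result that appears to be new.

### Credit for the ideas

Integrating by parts radially from a minimum point is the strategy of [BNW] and [G2], and an estimate of the form (7) below appears in [Gr]. Inequalities like (3) for analytic families are known; see [FN] and [RY]. I recall the device of extracting a linear differential equation from the Noetherian property from Sussmann's work in control theory [S]. A quantitative form of the step from (2) to (3) is [Gr, Theorem 2]. None of these results is assumed here.

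## 2. A lemma on analytic families

**Lemma.** *Let $P\subset\mathbb R^d$ be compact, let $J$ be a compact interval of positive length, and let $G(p,s)$ be real analytic on a neighbourhood of $P\times J$. Write $G^{(j)}=\partial_s^jG$. For every sufficiently large $N$ there is a constant $A\geq 1$ such that*
$$
|G^{(N)}|\le A\sum_{j<N}|G^{(j)}|\qquad\text{on }P\times J. \tag{2}
$$
*For every $k$ there is a constant $C$ such that*
$$
\|G(p,\cdot)\|_{C^k(J)}\le C\sup_J|G(p,\cdot)|\qquad\text{for all }p\in P. \tag{3}
$$

*Proof.* Fix a point of $P\times J$. In the ring of holomorphic germs at this point, the chain of ideals $(G)\subset(G,G')\subset\cdots$ stabilizes. Hence for some $N$,
$$
G^{(N)}=\sum_{j<N}a_j\,G^{(j)}
$$
with analytic coefficients $a_j(p,s)$, on a neighbourhood of a closed ball centred at the point. Differentiating in $s$ gives a relation of the same form, on the same ball, for every larger $N$. Finitely many such balls cover $P\times J$, and the coefficients are bounded on each of them. This proves (2).

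Now fix $N>k$ for which (2) holds. If (3) fails, there are constant multiples $F_m$ of functions $G(p_m,\cdot)$ with
$$
\|F_m\|_{C^{N-1}(J)}=1,\qquad \sup_J|F_m|\to0 .
$$
By (2), the $F_m$ are bounded in $C^N(J)$. By Arzelà–Ascoli, a subsequence converges in $C^{N-1}(J)$. The limit has norm $1$ and vanishes identically, a contradiction. ∎

## 3. Proof of Theorem 1

Fix $v$ and $t$. Choose any $y\in K$ with $h(y)=0$, and put
$$
X=(x-y)\cdot\nabla,\qquad b=\frac1{\max(1,|t|h)} .
$$
All constants below are independent of $v$, $t$ and $y$.

**Step 1: radial derivatives of the phase.** For $x\in K$ and $0\le s\le1$, let
$$
H(s)=v\cdot\big(\Gamma(y+s(x-y))-\Gamma(y)\big).
$$
This expression is jointly analytic in $s$ and $p=(v,x,y)$. So (3) holds for $H$, with one constant for all $p\in S^n\times K\times K$. In particular, it does not matter how $y$ depends on $v$.

For our choice of $y$, the function $H(s)=h(y+s(x-y))$ is convex and nonnegative, and $H(0)=0$. Therefore
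$$
0\le H(s)\le s\,h(x),\qquad h(x)\le H'(1). \tag{4}
$$
By the chain rule, $X^jh(x)=(s\partial_s)^jH\big|_{s=1}$. Thus (3) and (4) give
$$
h\le Xh,\qquad |X^jh|\le C_j\,h\qquad\text{on }K. \tag{5}
$$

**Step 2: integration by parts.** Let $Q=n-it\,Xh$ and $q=1/Q$. Both are smooth on $U$, because $\operatorname{Re}Q=n$. By (5), on $K$ we have
$$
|Q|\ge\max(1,|t|h),\qquad |X^jQ|=|t|\,|X^{j+1}h|\le C_{j+1}|Q|\quad(j\ge1).
$$
Applying $X^j$ to $qQ=1$ gives $X^jq=-q\sum_{l=1}^j\binom jl(X^lQ)(X^{j-l}q)$. By induction,
$$
|X^jq|\le C_j'\,|q|\le C_j'\,b\qquad\text{on }K,\quad j\ge0. \tag{6}
$$

Let $\psi\in C^1(\mathbb R^n)$ be supported in $K$. Multiply (1) by $q\psi$ and integrate by parts:
$$
\int e^{-ith}\psi\,dx=\int e^{-ith}\,T\psi\,dx,\qquad T\psi=-X(q\psi).
$$
If $\phi\in C^k$, we can do this $k$ times, starting from $\psi=\phi$. By the product rule, $T^k\phi$ is a linear combination, with coefficients depending only on $k$, of products
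$$
(X^{j_0}\phi)(X^{j_1}q)\cdots(X^{j_k}q),\qquad j_0+\dots+j_k=k .
$$
Since $h$ and $v\cdot\Gamma$ differ by a constant, (6) yields
$$
|\hat\mu(tv)|\le\int|T^k\phi|\,dx\le C\,\|\phi\|_{C^k}\int_{\operatorname{supp}\phi}b^k\,dx. \tag{7}
$$

**Step 3: the volume of caps.** For $\rho,k>0$, Fubini's theorem gives
$$
\int_K\max(1,h/\rho)^{-k}\,dx=k\int_1^\infty V(\lambda\rho)\,\lambda^{-k-1}\,d\lambda. \tag{8}
$$
Let $\lambda\ge1$. By (4), the homothety with centre $y$ and ratio $1/\lambda$ maps $K\cap\{h\le\lambda\rho\}$ into $K\cap\{h\le\rho\}$. Hence
$$
V(\lambda\rho)\le\lambda^nV(\rho). \tag{9}
$$
Take $k=n+1$ and $\rho=\varepsilon$. Then (8) and (9) give $\int_Kb^{n+1}\,dx\le(n+1)V(\varepsilon)$, and the theorem follows from (7). ∎

**Remarks.** The proof works for any compact convex set $K$.

Analyticity was used only to obtain (2) for $H$. Suppose instead that $f$ is smooth and of finite line type, so that $\sum_{j=2}^m|\partial_\omega^jf|\ge c>0$ on $K$ for all unit vectors $\omega$. If $x-y=|x-y|\omega$, then $H^{(j)}=v_{n+1}|x-y|^j\partial_\omega^jf$ for $j\ge2$, and (2) is immediate for every $N>m$. So the same argument proves the local form of the theorem of [BNW].

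## 4. The companion theorem for $C^2$ surfaces

The decay and lattice point estimates in the rest of [G2] are deduced there from the following result.

**Theorem 2** (Greenblatt [G2, Theorem 1.2]). *Let $f\in C^2(U)$ be convex and let $\phi\in C^1(\mathbb R^n)$. Let $E=\{x\in K:g_1(x)<0,\dots,g_m(x)<0\}$, where the $g_i$ are real analytic near $K$. Then*
$$
\Big|\int_Ee^{-itv\cdot\Gamma}\phi\,dx\Big|\le C\|\phi\|_{C^1(K)}\Big(V(\varepsilon)+\sum_{j\ge1}2^{-j}\big(V(2^j\varepsilon)-V(2^{j-1}\varepsilon)\big)\Big),
$$
*where $C$ depends only on $K$ and the $g_i$.*

*Proof.* We first show, by a classical Rolle argument, that $E$ meets every segment in $K$ in a bounded number of intervals. Apply (2) to $G(s)=g_i(y+s(x-y))$, with $(x,y)\in K\times K$ and $J=[0,1]$.

Suppose that $G$ has $N$ distinct zeros in a subinterval $I$ of length $\delta=1/(2AN)$, and put $M_j=\sup_I|G^{(j)}|$. By Rolle's theorem, each $G^{(j)}$ with $j<N$ has a zero in $I$. Hence $M_j\le\delta M_{j+1}$, and so $M_j\le\delta M_N$, for all $j<N$. Now (2) gives $M_N\le M_N/2$. Thus $G=0$ on $I$, and by analyticity on $[0,1]$. So on each segment, $g_i$ either vanishes identically or has a bounded number of zeros. This proves the assertion.

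Take $y,X,b,q$ as in Section 3, and fix a ray $y+r\omega$, $0\le r\le R(\omega)$, of $K$. By convexity, $w=|t|\,r\,\partial_rh$ is a nondecreasing $C^1$ function of $r$, and $w\ge|t|h$. Put $a=1/(1+w)$. Since $|q|^{-2}=n^2+w^2\ge(1+w)^2/2$, we have
$$
a\le b,\qquad |q|\le\sqrt2\,a,\qquad |q'|=w'|q|^2\le-2a',
$$
where primes denote derivatives in $r$. Because $a'\le0$, integration by parts gives
$$
r^na(r)+\int_0^ru^n|a'(u)|\,du=n\int_0^ra(u)u^{n-1}\,du\le B(\omega):=n\int_0^{R(\omega)}b\,u^{n-1}\,du. \tag{10}
$$

Along the ray, (1) reads $r^{n-1}e^{-ith}=q\,(r^ne^{-ith})'$. So for $[\alpha,\beta]\subset[0,R(\omega)]$,
$$
\int_\alpha^\beta e^{-ith}\phi\,r^{n-1}\,dr=\Big[r^ne^{-ith}q\phi\Big]_\alpha^\beta-\int_\alpha^\beta r^ne^{-ith}(q'\phi+q\phi')\,dr .
$$
By (10) and $r\le\operatorname{diam}K$, each term on the right has modulus at most $C\|\phi\|_{C^1(K)}B(\omega)$. Sum over the intervals in which $E$ meets the ray, and integrate over $\omega$. This gives
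$$
\Big|\int_Ee^{-ith}\phi\,dx\Big|\le C\|\phi\|_{C^1(K)}\int_Kb\,dx .
$$
Finally, $b=1$ where $h\le\varepsilon$, and $b\le2^{1-j}$ where $2^{j-1}\varepsilon<h\le2^j\varepsilon$. ∎

## 5. The optimal number of derivatives

Estimate (7) holds for every $k$. To use fewer derivatives, we only need to improve the volume bound (9).

**Theorem 3.** *Let $f$ be convex and real analytic, and let $k\ge0$ be an integer.*

*(a) If $k>n/2$ and $\phi\in C^k$ is supported in the interior of the ball $K$, then $|\hat\mu(tv)|\le CV(\varepsilon)$ for all $v$ and $t$, with $C$ depending only on $f$, $K$ and $\phi$.*

*(b) If $k\le n/2$, this conclusion fails for some such $\phi$.*

*Proof of (a).* Choose $y$ as in Section 3 and translate so that $y=0$. Write $h=\ell+g$, where
$$
\ell(x)=\nabla h(0)\cdot x,\qquad g(x)=v_{n+1}\big(f(x)-f(0)-\nabla f(0)\cdot x\big).
$$
Both $\ell$ and $g$ are nonnegative on $K$, and $g$ is convex on $U$. Put $L=\max_K\ell$ and $\Omega_\sigma=K\cap\{h\le\sigma\}$.

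**Quadratic scaling.** Fix $\delta\in(0,1]$ so small that $U$ contains every point within distance $\delta\operatorname{diam}K$ of $K$. We claim that
$$
g(sx)\le Cs^2g(x)\qquad(x\in K,\ -\delta\le s\le1). \tag{11}
$$
In the original coordinates, $G(s)=g(sx)$ is an analytic family with parameter $(v,x,y)\in S^n\times K\times K$. Apply (2) on $[-\delta,1]$ with $N\ge3$. Then $S=\sum_{j<N}|G^{(j)}|^2$ satisfies $|S'|\le CS$, so $S(s)\le CS(0)$ by Gronwall's inequality. By (3) on $[0,1]$ and convexity,
$$
S(0)\le C\sup_{[0,1]}G^2=Cg(x)^2 .
$$
Thus $|G''|\le Cg(x)$ on $[-\delta,1]$. Since $G(0)=G'(0)=0$, (11) follows.

**Two volume bounds.** For $0<\rho\le\sigma$ we have
$$
V(\sigma)\le C(\sigma/\rho)^{n/2}\,V(\rho)\qquad\text{if }\rho\ge L, \tag{12}
$$
$$
V(\sigma)\le C(\sigma/\rho)^{(n+1)/2}\,V(\rho)\qquad\text{in all cases.} \tag{13}
$$

To prove (12), let $\tau=(\rho/\sigma)^{1/2}$. For $x\in\Omega_\sigma$, (11) gives $h(\tau x)\le L+C\tau^2\sigma\le C'\rho$, with $C'\geq1$. Hence $\tau^nV(\sigma)\le V(C'\rho)$, and (9) gives (12).

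If $\ell=0$, then (13) follows from (12). Otherwise the hyperplane $\{\ell=0\}$ is tangent to $K$ at $0$. After a rotation, $K=\{|x|^2\le2Rx_n\}$ and $\ell=\kappa x_n$ with $\kappa>0$. Choose $z\in\Omega_\sigma$ with $z_n$ maximal; then $z_n>0$. For $0<\tau\le\delta/4$, define the affine map
$$
\Phi(x)=\tau x+\beta(x)z,\qquad \beta(x)=4\tau^2+(\tau^2-\tau)\,x_n/z_n .
$$
Its linear part multiplies the hyperplane $\{x_n=0\}$ by $\tau$ and the vector $z$ by $\tau^2$. Its determinant is therefore $\tau^{n+1}$.

Let $x\in\Omega_\sigma$. Then $0\le x_n\le z_n$, so $|\beta(x)|\le\tau$ and $|x|^2,|z|^2\le2Rz_n$. Also $\Phi(x)_n=\tau^2(4z_n+x_n)$. It follows that
$$
|\Phi(x)|^2\le8R\tau^2z_n\le2R\,\Phi(x)_n,
$$
so $\Phi(x)\in K$. Moreover $\ell(\Phi(x))\le5\tau^2\sigma$. By convexity and (11),
$$
g(\Phi(x))\le\tfrac12g(2\tau x)+\tfrac12g(2\beta(x)z)\le C\tau^2\sigma .
$$
Take $\tau=c(\rho/\sigma)^{1/2}$ with a sufficiently small fixed $c>0$. Then $\Phi(\Omega_\sigma)\subset\Omega_\rho$, which proves (13).

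**Conclusion.** Let $\rho=\max(\varepsilon,L)$. On $\operatorname{supp}\phi$ we have $h\ge\ell\ge c_\phi L$, where
$$
c_\phi=\operatorname{dist}(\operatorname{supp}\phi,\partial K)/\operatorname{diam}K>0 .
$$
So on $\operatorname{supp}\phi$,
$$
b=\frac{\varepsilon}{\max(\varepsilon,h)}\le\frac1{c_\phi}\cdot\frac\varepsilon\rho\cdot\frac1{\max(1,h/\rho)} .
$$
Apply (7), (8) and (12), using $k>n/2$, and then apply (13):
$$
|\hat\mu(tv)|\le C(\varepsilon/\rho)^kV(\rho)\le C(\varepsilon/\rho)^{k-(n+1)/2}\,V(\varepsilon).
$$
An integer $k>n/2$ satisfies $k\ge(n+1)/2$, and $\varepsilon\le\rho$. This proves (a).

*Proof of (b).* Return to the original coordinates and take $v=(1,0,\dots,0)$. Then $V(\varepsilon)\le C\varepsilon^{(n+1)/2}$. Choose $\alpha$ with $k<\alpha<(n+1)/2$. Let $\chi=\eta*\eta$, where $\eta\ge0$ is a nonzero even smooth function supported close to the origin. Then $\hat\chi\ge0$ and $\hat\chi(0)>0$. The function
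$$
\phi(x)=\chi(x)\sum_{j\ge1}2^{-j\alpha}\cos(2^jx_1)
$$
is $C^k$ and is supported in the interior of $K$. Every term has a nonnegative Fourier transform, so $\hat\mu(2^jv)\ge\tfrac12\hat\chi(0)\,2^{-j\alpha}$. This is not $O(V(2^{-j}))$ as $j\to\infty$. ∎

## References

[BNW] J. Bruna, A. Nagel and S. Wainger, *Convex hypersurfaces and Fourier transforms*, Ann. of Math. (2) **127** (1988), 333–365.

[FN] C. Fefferman and R. Narasimhan, *A local Bernstein inequality on real algebraic varieties*, Math. Z. **223** (1996), 673–692.

[G1] M. Greenblatt, *A method for bounding oscillatory integrals in terms of non-oscillatory integrals*, arXiv:2210.09093.

[G2] M. Greenblatt, *Convexity, Fourier transforms, and lattice point discrepancy*, arXiv:2402.16636.

[Gr] P. T. Gressman, *Scalar oscillatory integrals in smooth spaces of homogeneous type*, Rev. Mat. Iberoam. **31** (2015), 215–244. Numbering refers to arXiv:1205.5774.

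[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[M] D. J. Miller, *A preparation theorem for Weierstrass systems*, Trans. Amer. Math. Soc. **358** (2006), 4395–4439.

[PS] D. H. Phong and E. M. Stein, *The Newton polyhedron and oscillatory integral operators*, Acta Math. **179** (1997).

[RY] N. Roytwarf and Y. Yomdin, *Bernstein classes*, Ann. Inst. Fourier **47** (1997), 825–858.

[S] H. J. Sussmann, *A bang-bang theorem with bounds on the number of switchings*, SIAM J. Control Optim. **17** (1979), 629–651.
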